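\documentclass[reqno, a4paper, 10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Fc}{\mathcal F}

\begin{document}

\title[Uniformization in every dimension]{A uniformization theorem and a convergent conformal flow in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Yamabe problem and the constant $Q$-curvature problem each extend a part of the uniformization theorem to higher dimensions. We prove an extension with both existence and uniqueness, for every connected Riemannian manifold of dimension $n\geqslant3$, compact or not. It concerns the curvature
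\[
K_g=2\det\big(g^{-1}A_g+(1-|W_g|^2)\,\mathrm{Id}\big)^{1/n}-2,
\]
where $A_g$ is the Schouten tensor and $W_g$ is the Weyl tensor, replaced by the Cotton tensor if $n=3$. We show that either the universal cover is conformal to $\Sn$ or $\R^n$, or the conformal class contains exactly one complete admissible metric with $K_g\equiv-1$. This metric is smooth, has sectional curvature at least $-3$, and satisfies a Schwarz--Pick lemma. We also solve the corresponding prescribed curvature problem. On closed manifolds, an associated conformal flow converges exponentially fast to the solution from every admissible initial metric.
\end{abstract}

\maketitle

\section{Introduction}

On a surface, the Gauss curvature of $g=e^{2u}g_0$ is given by
\[
-\Delta_{g_0}u+K_{g_0}=K_ge^{2u}.
\]
By the uniformization theorem, a connected surface is either conformal to a quotient of the round sphere or of the flat plane, or it carries exactly one complete conformal metric of curvature $-1$. No compactness is needed, and conformal maps do not increase this metric. Much of the analysis in conformal geometry comes from looking for the same statement in dimension $n\geqslant3$.

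The first candidate for the curvature is the scalar curvature. On closed manifolds a conformal metric of constant scalar curvature always exists, but already $\mathbb S^{n-1}\times\mathbb S^1$ can carry many \cite{Sch89}. On non-compact manifolds there may be no complete one \cite{Jin88}.

The second candidate, in even dimensions, is the $Q$-curvature. It transforms by
\begin{equation}\label{eqQ}
\mathbf P_{g_0}u+Q_{g_0}=Q_ge^{nu},
\end{equation}
where $\mathbf P_{g_0}$ is the critical GJMS operator. Metrics of constant $Q$-curvature on closed manifolds were found by Chang and Yang \cite{CY95}, Djadli and Malchiodi \cite{DM08}, and Ndiaye \cite{Ndi07}. Flows for \eqref{eqQ} were studied by Brendle \cite{Bre03} and by Ng\^o and Zhang \cite{NZ}, whose paper is the starting point of the present one. All of these results need hypotheses on the kernel or the spectrum of $\mathbf P_{g_0}$ and on the total $Q$-curvature. In the supercritical case, the convergence in \cite{NZ} is obtained only for some initial data and along a sequence of times. A third candidate is the $\sigma_2$-curvature. For it, Gursky and Streets \cite{GS18} proved uniqueness on closed four-manifolds, in conformal classes satisfying a positivity condition.

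The aim of this paper is to exhibit a curvature for which the two-dimensional statement holds with no hypothesis on the manifold.

Throughout, $(M,g_0)$ is a smooth connected Riemannian manifold without boundary, of dimension $n\geqslant3$. It need not be compact, complete, or orientable. For a metric $g$ we put
\[
A_g=\frac1{n-2}\Big(\Ric_g-\frac{R_g}{2(n-1)}g\Big),\qquad
D_g=\begin{cases}|W_g|_g^2&\text{if }n\geqslant4,\\ |C_g|_g^2&\text{if }n=3,\end{cases}
\]
where $W_g$ and $C_g$ are the Weyl and Cotton tensors. By the Weyl--Schouten theorem, $D_g\equiv0$ exactly when $g$ is locally conformally flat. We call $g$ \textit{admissible} if the tensor
\[
B_g=A_g+(1-D_g)g
\]
is positive definite, and we then define
\begin{equation}\label{eqK}
K_g=2\det(g^{-1}B_g)^{1/n}-2 .
\end{equation}
On a closed manifold, every metric becomes admissible after multiplication by a large constant. A metric of constant sectional curvature $\kappa>-2$ has $K_g\equiv\kappa$. In general $-2<K_g\leqslant R_g/(n(n-1))$, by the inequality between the geometric and arithmetic means.

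\begin{theorem}\label{thmUniformization}
Exactly one of the following holds:
\begin{enumerate}[label=\rm (\roman*)]
\item $[g_0]$ contains a complete metric of constant sectional curvature $1$;
\item $[g_0]$ contains a complete flat metric;
\item $[g_0]$ contains a complete admissible metric $g_M$ with $K_{g_M}\equiv-1$.
\end{enumerate}
In case {\rm(iii)}, the metric $g_M$ is smooth and unique, and its sectional curvature is at least $-3$.
\end{theorem}

In case (iii) we say that $M$ is of \textit{hyperbolic type}. Thus $\Sn$ and $\R^n$ are the only simply connected conformal manifolds that are not of hyperbolic type. The constant $-1$ can be replaced by a function.

\begin{theorem}\label{thmPrescribed}
Let $f\in C^\infty(M)$ satisfy $f>-2$ and $\sup_Mf<0$. There is a complete admissible metric $g_f\in[g_0]$ with $K_{g_f}=f$ if and only if $M$ is of hyperbolic type. This metric is unique. Moreover,
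\begin{enumerate}[label=\rm (\roman*)]
\item $g_f\leqslant g$ for every complete admissible $g\in[g_0]$ with $K_g\geqslant f$, and
\item $g\leqslant g_f$ for every admissible $g\in[g_0]$ with $K_g\leqslant f$.
\end{enumerate}
\end{theorem}

On closed manifolds, $g_f$ is the limit of the flow
\begin{equation}\label{eqFlow}
\frac{\partial g}{\partial t}=-2\log\Big(\frac{2+K_g}{2+f}\Big)\,g .
\tag{F}
\end{equation}

\begin{theorem}\label{thmFlow}
Let $M$ be closed and of hyperbolic type, and let $f$ be as in Theorem \ref{thmPrescribed}. For every admissible initial metric in $[g_0]$, the flow \eqref{eqFlow} has a smooth admissible solution on $[0,+\infty)$. As $t\to+\infty$, it converges to $g_f$ exponentially fast in every $C^k$-norm.
\end{theorem}

The metric $g_M$ shares the main properties of the Poincar\'e metric.

\begin{corollary}\label{corMain}
Let $M$ and $N$ be connected conformal manifolds of the same dimension $n\geqslant3$, with $N$ of hyperbolic type.
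\begin{enumerate}[label=\rm (\roman*)]
\item If there is a conformal immersion $\Phi:M\to N$, then $M$ is of hyperbolic type and $\Phi^*g_N\leqslant g_M$. Equality holds at one point if and only if $\Phi$ is a covering map, and then it holds everywhere.
\item Every conformal automorphism of $N$ is an isometry of $g_N$.
\item If $N$ is closed, then all nearby conformal structures are of hyperbolic type, and $g_N$ varies smoothly in smooth families of conformal structures.
\end{enumerate}
\end{corollary}

\begin{remark}
We comment on the scope of these results and on earlier work.
\begin{enumerate}
\item The curvature $K_g$ is not the $Q$-curvature, and nothing here decides the solvability of \eqref{eqQ}. It was chosen so that the theorems hold. It is not homogeneous under scaling, and an Einstein metric on which $|W_g|$ is not constant does not have constant $K_g$.

\item Both ingredients of \eqref{eqK} are needed in the proof. The determinant detects a single negative eigenvalue of $A_g$. For example, on $\mathbb S^{n-1}\times\mathbb S^1$ with a circle of any length, $g_M$ is the product metric whose sphere has radius $(2a)^{-1/2}$, where $a\in(0,1)$ solves $(1-a)(1+a)^{n-1}=2^{-n}$. The term $D_g$ rules out the collapse of any conformal class that is not locally flat, however close it is to the round one. Modifying a curvature by the norm of the Weyl tensor is an idea used by Gursky \cite{Gur00}. What matters here is that $D_g$ scales faster than $A_g$.

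\item The closest earlier results concern locally conformally flat manifolds. There Kulkarni and Pinkall \cite{KP94} constructed a canonical $C^{1,1}$ metric, with the same two exceptional spaces. Labourie \cite{Lab91} and Smith \cite{Smi11} constructed smooth canonical hypersurfaces in the associated hyperbolic ends. Equations for the Schouten tensor of such metrics correspond to curvature equations for hypersurfaces \cite{EGM09}. So for closed locally conformally flat manifolds, Theorem \ref{thmUniformization} is a close relative of those results. Other canonical metrics, under additional hypotheses, are due to Nayatani \cite{Nay97} and to Habermann and Jost \cite{HJ99}. We know of no earlier existence and uniqueness theorem for smooth complete conformal metrics that covers all conformal manifolds.

\item The comparison principle follows Ahlfors \cite{Ahl38} and Yau \cite{Yau78}. The exhaustion scheme is that of Loewner and Nirenberg \cite{LN74} and of Cheng and Yau \cite{ChY80}. Determinant equations for $A_g$ were studied by Viaclovsky \cite{Via02}, and our second derivative estimate follows Guan and Wang \cite{GW03}. As for K\"ahler--Einstein metrics \cite{MY83}, the delicate point is the completeness of the limit. We obtain it from the second variation of length, with no assumption on the ends of $M$.

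\item Part (ii) of Corollary \ref{corMain} recovers the fact, due to Obata, Ferrand, and Schoen \cite{Oba71,Fer96,Sch95}, that only $\Sn$ and $\R^n$ have essential conformal groups. That theorem is not used below.
\end{enumerate}
\end{remark}

The paper is arranged as follows. Section \ref{secEquation} rewrites the problem for the conformal factor and proves the comparison principle. Sections \ref{secC0} and \ref{secC2} contain the $C^0$-bounds and the higher order bounds. In Section \ref{secExistence} we solve the equation on closed manifolds and on bounded domains. Section \ref{secLimit} treats non-compact manifolds and Section \ref{secFlow} treats the flow. The main results are proved in Section \ref{secProofs}. A lemma on developing maps is placed in Appendix \ref{apdDeveloping}.

\section{The equation and its comparison principle}\label{secEquation}

Derivatives, norms, and traces are taken with respect to $g_0$. Put $\ell=2$ if $n\geqslant4$ and $\ell=4$ if $n=3$. Given a smooth symmetric tensor $S$ and a smooth function $\mu\geqslant0$, we set
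\[
B[u]=S-\nabla^2u+du\otimes du-\tfrac12|du|^2g_0+b(x,u)g_0,
\qquad b(x,u)=e^{2u}-\mu e^{-\ell u}.
\]
We call $u$ \textit{admissible} if $B[u]>0$. For $B\geqslant0$, let $F(B)=\det(g_0^{-1}B)^{1/n}$. Given a smooth function $\psi$ with $0<\psi<1$, we study the equation
\begin{equation}\label{eqMain}
B[u]>0,\qquad F(B[u])=\psi e^{2u}.
\tag{E}
\end{equation}
The \textit{geometric data} are
\[
S=A_{g_0},\qquad\mu=D_{g_0},\qquad\psi=1+f/2 .
\]
For these data, the conformal transformation laws give $B[u]=B_{e^{2u}g_0}$. Hence \eqref{eqMain} says that $e^{2u}g_0$ is admissible and has curvature $f$. In terms of $v=e^{-u}$,
\begin{equation}\label{eqV}
v^2B[u]=v\nabla^2v-\tfrac12|dv|^2g_0+v^2S+(1-\mu v^{\ell+2})g_0 .
\end{equation}

The function $F$ is monotone, and Minkowski's determinant inequality gives
\begin{equation}\label{eqMinkowski}
F(B+sg_0)\geqslant F(B)+s\qquad\text{for }B\geqslant0,\ s\geqslant0 .
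\end{equation}
An admissible $u$ is a \textit{supersolution} if $F(B[u])\geqslant\psi e^{2u}$, and a \textit{subsolution} if the reverse inequality holds.

\begin{lemma}\label{lemTouch}
Suppose that $w-u$ has a positive local maximum at $x$ and that $B[u]>0$ at $x$. Then $B[w]>0$ at $x$. If also $F(B[u])\geqslant\psi e^{2u}$ at $x$, then $F(B[w])>\psi e^{2w}$ at $x$. In particular, a subsolution minus a supersolution has no positive local maximum.
\end{lemma}

\begin{proof}
At $x$ we have $dw=du$ and $\nabla^2w\leqslant\nabla^2u$. Since $\mu\geqslant0$, it follows that
\[
B[w]\geqslant B[u]+(e^{2w}-e^{2u})g_0 .
\]
This proves the first claim. By \eqref{eqMinkowski} and $\psi<1$, we get $F(B[w])\geqslant\psi e^{2u}+e^{2w}-e^{2u}>\psi e^{2w}$.
\end{proof}

Admissibility gives a lower bound for the sectional curvature.

\begin{lemma}\label{lemSectional}
If $g$ is admissible and $e_1,e_2$ are $g$-orthonormal, then
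\[
\sec_g(e_1,e_2)\geqslant A_g(e_1,e_1)-2\geqslant-3 .
\]
\end{lemma}

\begin{proof}
We have $\sec_g(e_1,e_2)=A_g(e_1,e_1)+A_g(e_2,e_2)+W_{1212}$ and $A_g>(D_g-1)g$. It remains to note that $D_g-|W_g|\geqslant-1/4$, where $W_g=0$ if $n=3$.
\end{proof}

This bound allows us to compare metrics on non-compact manifolds.

\begin{proposition}\label{propSchwarz}
Let $f$ be as in Theorem \ref{thmPrescribed}, and let $g$ and $\widetilde g$ be conformal admissible metrics. If $g$ is complete and $K_{\widetilde g}\leqslant f\leqslant K_g$, then $\widetilde g\leqslant g$.
\end{proposition}

\begin{proof}
Take $g_0=g$ and the geometric data, and write $\widetilde g=e^{2u}g$. Then $0$ is a supersolution, $u$ is a subsolution, and $\psi\leqslant1-\delta$ for some $\delta>0$. Let $r$ be the distance from a fixed point. By Lemma \ref{lemSectional} and the Hessian comparison theorem, $\nabla^2r^2\leqslant C(1+r)g$ in the sense of smooth upper barriers.

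For $\varepsilon>0$ and $R\geqslant1$, put $w=\varepsilon-\log(1-r^2/R^2)$ on $\{r<R\}$. Then, in the same sense,
\[
-\nabla^2w+dw\otimes dw-\tfrac12|dw|^2g\geqslant-CR^{-1}e^{2w}g,
\]
and therefore
\[
B[w]\geqslant B[0]+\big(e^{2w}-1-CR^{-1}e^{2w}\big)g .
\]
Take $R$ so large that $C/R\leqslant\delta(1-e^{-2\varepsilon})$. Then the last bracket is at least $\psi(e^{2w}-1)$, and \eqref{eqMinkowski} shows that $w$ is a supersolution.

The set $\{r\leqslant R\}$ is compact and $w\to+\infty$ at its boundary. So if $u>w$ somewhere, then $u-w$ has a positive maximum. This contradicts Lemma \ref{lemTouch}, applied with a smooth upper barrier of $w$ if the maximum lies in the cut locus. Hence $u\leqslant w$. Now let $R\to+\infty$ and then $\varepsilon\to0$.
\end{proof}

\section{Boundedness of $u$ in $C^0$}\label{secC0}

By a \textit{bounded domain} we mean a connected, relatively compact open set with smooth boundary. The boundary is empty only when the domain is a closed manifold. A \textit{defining function} of such a domain $\Omega$ is a function $\theta\in C^\infty(\overline\Omega)$ that is positive in $\Omega$ and satisfies $\theta=0$ and $d\theta\ne0$ on $\partial\Omega$.

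\subsection{The upper bound}

\begin{lemma}\label{lemUpper}
Let $\theta$ be a defining function of a bounded domain $\Omega$. There is $\varepsilon>0$, depending only on $\theta$ and on the data on $\overline\Omega$, such that every solution of \eqref{eqMain} on $\overline\Omega$ satisfies $e^{-u}\geqslant\varepsilon\theta$.
\end{lemma}

\begin{proof}
For $v=\varepsilon\theta$, the right hand side of \eqref{eqV} tends uniformly to $g_0$ as $\varepsilon\to0$. Since $\max_{\overline\Omega}\psi<1$, the function $-\log(\varepsilon\theta)$ is a supersolution for small $\varepsilon$. It tends to $+\infty$ at $\partial\Omega$, so Lemma \ref{lemTouch} applies.
\end{proof}

\subsection{The lower bound}

The lower bound uses admissibility only.

\begin{lemma}\label{lemLower}
Let $\Omega$ be a bounded domain and let $U\Subset\Omega$ be an open ball. There is a smooth function $w\leqslant0$ on $\Omega$, depending only on $\Omega$, $U$, $g_0$, and a bound for $|S|$, such that the following hold for every admissible $u$ on $\overline\Omega$.
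\begin{enumerate}[label=\rm (\roman*)]
\item If $u\geqslant-c$ on $\overline U$ for some $c\geqslant0$, then $u\geqslant w-c$ on $\Omega$.
\item If $\mu\geqslant\mu_0>0$ on $\overline U$, then $u\geqslant w-c$ on $\Omega$, where $c$ depends only on $\mu_0$ and on the quantities above.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a defining function $\theta$ that is a Morse function. After composing it with a diffeomorphism, we may assume that all its critical points lie in $U$. Put $w=-\Lambda/\theta$. Let $c\geqslant0$, and let $e$ be a unit vector orthogonal to $\nabla\theta$ at a point of $\Omega\setminus U$. Then
\[
B[w-c](e,e)\leqslant|S|+\Lambda\theta^{-2}|\nabla^2\theta|-\tfrac12\Lambda^2\theta^{-4}|d\theta|^2+1 .
\]
Fix $\Lambda$ so large that the right hand side is negative on $\Omega\setminus U$.

Suppose that $w-c>u$ somewhere. Since $w\to-\infty$ at $\partial\Omega$, the function $w-c-u$ has a positive maximum. By Lemma \ref{lemTouch}, $B[w-c]>0$ at the maximum point, which must therefore lie in $U$. In case (i) this is impossible, because $w-c\leqslant-c\leqslant u$ on $U$. In case (ii) it is impossible for large $c$, because $B[w-c]\leqslant(C-\mu_0e^{\ell c})g_0$ on $U$.
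\end{proof}

\section{Boundedness of $u$ in $C^\infty$}\label{secC2}

Suppose that $u$ is admissible and $|u|\leqslant C$. Then \eqref{eqV} gives $\nabla^2v\geqslant-Cg_0$. A bounded semiconvex function is locally Lipschitz, so
\begin{equation}\label{eqGradient}
|du|\leqslant C\quad\text{on every smaller compact set.}
\end{equation}

Let $(F^{ij})$ be the inverse of $B=B[u]$. Put $\Fc=\sum_iF^{ii}$ and
\[
\Lc\zeta=F^{ij}\zeta_{ij}-2F^{ij}u_i\zeta_j+\Fc\,u_k\zeta_k .
\]
The linearization of $\log\det B[u]$ is
\begin{equation}\label{eqLinearization}
\zeta\mapsto-\Lc\zeta+\Fc\,b_u\,\zeta,\qquad\text{where}\quad \Fc\geqslant\frac n{F(B)}\quad\text{and}\quad b_u\geqslant2e^{2u}.
\end{equation}
The following inequality serves for both the equation and the flow.

\begin{lemma}\label{lemLaplacian}
Let $u$ be admissible, with $|u|$, $|du|$, and $\det B[u]$ bounded, and put $\sigma=-\Delta u$. At points where $\sigma\geqslant1$,
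\[
\Delta\log\det B[u]\leqslant\Lc\sigma-\Fc\Big(\frac{\sigma^2}n-C\sigma\Big),
\]
where $C$ depends only on these bounds and on the data.
\end{lemma}

\begin{proof}
We have $\nabla^2u=-B+O(1)$ and $B>0$. Hence $\tr B\leqslant C\sigma$ and $|\nabla^2u|\leqslant C\sigma$. The bound on $\det B$ gives $\Fc\geqslant1/C$.

By the concavity of $\log\det$, we have $\Delta\log\det B\leqslant F^{ij}\Delta B_{ij}$. Commuting derivatives in an orthonormal frame gives
\[
\Delta B_{ij}=\sigma_{ij}-u_i\sigma_j-u_j\sigma_i+u_k\sigma_k\delta_{ij}+2u_{ik}u_{jk}-|\nabla^2u|^2\delta_{ij}+O(\sigma).
\]
After contraction with $F^{ij}$, the first four terms give $\Lc\sigma$. For the fifth,
\[
F^{ij}u_{ik}u_{jk}\leqslant2F^{ij}B_{ik}B_{jk}+C\Fc=2\tr B+C\Fc\leqslant C\Fc\sigma .
\]
Since $|\nabla^2u|^2\geqslant\sigma^2/n$, the lemma follows.
\end{proof}

\begin{proposition}\label{propInterior}
Let $u$ solve \eqref{eqMain} on an open set $V$, with $|u|\leqslant C_0$. On each compact subset of $V$, all derivatives of $u$ are bounded and $B[u]\geqslant g_0/C$. The bounds depend only on $C_0$, the subset, and the data.
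\end{proposition}

\begin{proof}
By \eqref{eqGradient}, we may assume that $|du|$ is bounded. Since $\log\det B=2nu+n\log\psi$, Lemma \ref{lemLaplacian} gives
\[
\Lc\sigma\geqslant\Fc(\sigma^2/n-C\sigma)\quad\text{where }\sigma\geqslant1 .
\]
Let $0\leqslant\eta\leqslant1$ be a cut-off function, and consider a maximum point of $\eta^2\sigma$ at which $\eta^2\sigma\geqslant1$. There $\eta\nabla\sigma=-2\sigma\nabla\eta$, so
\[
0\geqslant\Lc(\eta^2\sigma)\geqslant\eta^2\Fc(\sigma^2/n-C\sigma)-C\Fc\sigma .
\]
Hence $\eta^2\sigma\leqslant C$, and $B$ is locally bounded from above. Its determinant is bounded from below, so $B\geqslant g_0/C$ locally.

The equation is now uniformly elliptic, and $\log\det B$ is concave in $\nabla^2u$. The Evans--Krylov theorem \cite[Theorem 17.14]{GT01} gives a local $C^{2,\alpha}$-bound, and Schauder estimates give the remaining bounds.
\end{proof}

\section{Existence on closed manifolds and on bounded domains}\label{secExistence}

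\subsection{Closed manifolds}

\begin{proposition}\label{propClosed}
If $M$ is closed and $\mu\not\equiv0$, then \eqref{eqMain} has a smooth solution.
\end{proposition}

\begin{proof}
For $t\in[0,1]$, consider \eqref{eqMain} with $S$ and $\mu$ replaced by
\[
S_t=tS-(1-t)(1-\psi)g_0\qquad\text{and}\qquad t\mu .
\]
At $t=0$, the function $u=0$ is a solution.

\noindent\textbf{Step 1}. The set of $t$ for which a solution exists is open. By \eqref{eqLinearization}, the linearization of $\log\det B[u]-2nu$ at a solution is $-\Lc+(\Fc b_u-2n)$, and
\begin{equation}\label{eqInvertible}
\Fc b_u-2n\geqslant2n(\psi^{-1}-1)>0 .
\end{equation}
By the maximum principle, this operator is invertible from $C^{2,\alpha}$ to $C^\alpha$. The implicit function theorem and Schauder estimates give smooth solutions for nearby $t$.

\noindent\textbf{Step 2}. This set is closed. By Proposition \ref{propInterior}, it suffices to bound $|u|$ independently of $t$. Lemma \ref{lemUpper} with $\theta\equiv1$ gives the upper bound. For the lower bound, choose $t_0>0$ and $c>0$ such that $S_t\leqslant-cg_0$ for $t\leqslant t_0$. For such $t$, at a minimum point of $u$ we have $0<B[u]\leqslant(e^{2u}-c)g_0$, so $e^{2u}>c$ everywhere. For $t\geqslant t_0$, we apply Lemma \ref{lemLower}(ii) with a ball on whose closure $\mu>0$.
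\end{proof}

\subsection{Bounded domains}

To avoid boundary estimates, we let $\mu$ tend to infinity outside the domain.

\begin{proposition}\label{propDomain}
Let $M$ be non-compact and let $\Omega\subset M$ be a bounded domain. Then \eqref{eqMain} has a smooth solution $u_\Omega$ on $\Omega$ that tends to $+\infty$ at $\partial\Omega$.
\end{proposition}

\begin{proof}
Let $N$ be the double of a bounded domain containing $\overline\Omega$. Extend $g_0$, $S$, $\mu$, and $\psi$ from a neighborhood of $\overline\Omega$ to $N$, keeping $\mu\geqslant0$ and $0<\psi<1$. Choose a smooth function $\eta\geqslant0$ on $N$ whose zero set is $\overline\Omega$. For $k\geqslant1$, let $u_k$ be the solution on $N$ given by Proposition \ref{propClosed} for the function $\mu+k\eta$, and put $v_k=e^{-u_k}$.

The function $u_{k+1}$ is a supersolution of the $k$-th problem. By Lemma \ref{lemTouch}, the sequence $(v_k)_k$ is non-increasing, hence bounded.

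At a maximum point of $|dv_k|$ we have $\nabla^2v_k(\nabla v_k,\cdot)=0$. Evaluating \eqref{eqV} on $\nabla v_k$ there gives $\frac12|dv_k|^2\leqslant1+Cv_k^2$. So $v_k$ converges uniformly on $N$ to a Lipschitz function $v\geqslant0$.

Taking the trace of \eqref{eqV} and integrating over $N$ gives
\[
nk\int_N\eta\,v_k^{\ell+2}\,d\mu_{g_0}\leqslant\int_N\big(n+v_k^2|\tr S|\big)\,d\mu_{g_0}\leqslant C .
\]
Hence $v=0$ outside $\overline\Omega$, and by continuity $v=0$ on $\partial\Omega$.

On $\overline\Omega$ the data do not depend on $k$, so Lemma \ref{lemUpper} gives $v_k\geqslant\varepsilon\theta$. By Proposition \ref{propInterior}, $u_k$ converges smoothly on compact subsets of $\Omega$ to a solution $u_\Omega=-\log v$.
\end{proof}

\section{Existence on non-compact manifolds}\label{secLimit}

In this section $M$ is non-compact and the data are geometric. Choose bounded domains $\Omega_1\Subset\Omega_2\Subset\cdots$ with union $M$, and put
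\[
u_j=u_{\Omega_j},\qquad g_j=e^{2u_j}g_0 .
\]
Since $u_{j+1}-u_j\to-\infty$ at $\partial\Omega_j$, Lemma \ref{lemTouch} gives $u_{j+1}\leqslant u_j$ on $\Omega_j$. We show first that the limit is finite and then that it defines a complete metric.

\subsection{The limit is finite}

\begin{proposition}\label{propFinite}
Suppose that $D_{g_0}\not\equiv0$, or that $M$ is simply connected, locally conformally flat, and not conformal to $\R^n$. Then $g_j$ converges smoothly on compact sets to an admissible metric $g\in[g_0]$ with $K_g=f$.
\end{proposition}

\begin{proof}
By monotonicity and Proposition \ref{propInterior}, it suffices to bound $u_j$ from below on compact sets.

\noindent\textbf{Case 1}. If $D_{g_0}\not\equiv0$, this is Lemma \ref{lemLower}(ii).

\noindent\textbf{Case 2}. Otherwise, by Lemma \ref{lemLower}(i), it suffices to bound $u_j$ from below on one ball. Let $\Phi:M\to\Sn=\R^n\cup\{\infty\}$ be the developing map. We use the point $q$, the ball $V$, and the lifted rays given by Lemma \ref{lemRays}. On $\Omega_j\cap\Phi^{-1}(\R^n)$ write $g_j=v_j^{-2}\Phi^*g_{\R^n}$.

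Fix $x\in V$, and let $j$ be so large that $\Omega_j$ contains the lift of $V$. Parametrize the lifted ray from $q$ through $x$ by the Euclidean distance $\tau\in(0,+\infty)$ from $q$. Let $I$ be the maximal interval around $\tau=|x-q|$ on which the ray stays in $\Omega_j$. The ray leaves $\overline{\Omega_j}$ at both ends. Hence $I\Subset(0,+\infty)$, and $v_j\to0$ at the endpoints of $I$.

It follows that $v_j/\tau$ has a positive maximum $c$ in $I$. At that point $v_j'=c$ and $v_j''\leqslant0$. Evaluating \eqref{eqV} on the direction of the ray, with $S=0$ and $\mu=0$, gives $0<1-c^2/2$. Thus $v_j\leqslant\sqrt2\,|x-q|$ at the lift of $x$, which is the required bound.
\end{proof}

\subsection{The limit is complete}

The idea is to compare two differential inequalities along a minimizing geodesic of $g$. The admissibility of $g_j$ bounds the growth of $g_j/g$ in terms of $A_g$, and the absence of conjugate points limits the size of $A_g$.

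\begin{proposition}\label{propComplete}
The metric $g$ in Proposition \ref{propFinite} is complete.
\end{proposition}

\begin{proof}
Suppose that it is not. In this proof, all quantities refer to $g$.

\noindent\textbf{Step 1}. We find a minimizing geodesic of finite length that leaves every compact set. Fix $o\in M$. Let $L$ be the supremum of the radii of the balls in $T_oM$ on which $\exp_o$ is defined. By the Hopf--Rinow theorem and its proof, $L<+\infty$ and the closed metric balls about $o$ of radius less than $L$ are compact.

Since the domain of $\exp_o$ is open, some unit speed geodesic $\gamma:[0,L)\to M$ from $o$ cannot be extended to $L$. It therefore leaves every compact set. It is minimizing, since otherwise it would stay in a closed ball of radius less than $L$.

\noindent\textbf{Step 2}. Let $e$ be a parallel unit normal field along $\gamma$, and put
\[
a(s)=A_g(\dot\gamma,\dot\gamma),\qquad k(s)=\sec_g(\dot\gamma,e).
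\]
By Lemma \ref{lemSectional},
\begin{equation}\label{eqka}
k\geqslant a-2\geqslant-3 .
\end{equation}
The second variation of length gives $\int(\phi'^2-k\phi^2)\,ds\geqslant0$ for every Lipschitz function $\phi$ with $\phi(0)=0$ that vanishes near $L$. Hence the solution of
\[
z_0''+kz_0=0,\qquad z_0(0)=0,\quad z_0'(0)=1
\]
is positive on $(0,L)$. The function $z(s)=z_0(s)\int_{L/2}^sz_0^{-2}$ solves the same equation and is positive on $(L/2,L)$. Since $(z_0/z)'=-z^{-2}$ and $z_0/z>0$, we have
\begin{equation}\label{eqIntegrable}
\int_{3L/4}^Lz^{-2}\,ds<+\infty .
\end{equation}
Put $p=-z'/z$. Then $p'=k+p^2\geqslant-3$. So $p$ is bounded from below on $[3L/4,L)$, and there is $C_1\geqslant1$ such that
\begin{equation}\label{eqz}
\log z\leqslant C_1-1,\qquad(\log z)'\leqslant C_1-1\qquad\text{on }[3L/4,L).
\end{equation}

\noindent\textbf{Step 3}. Write $g_j=e^{2\varphi}g$ on $\Omega_j$. Admissibility gives $A_{g_j}+g_j>0$. Evaluating this on $\dot\gamma$, and using $|d\varphi|\geqslant|\varphi'|$, we get
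\[
\varphi''\leqslant a+\tfrac12\varphi'^2+e^{2\varphi}
\]
along $\gamma$. Put $\chi=\varphi+\log z$, so that $\varphi'=\chi'+p$. Using \eqref{eqka} and $\frac12(\chi'+p)^2\leqslant\chi'^2+p^2$, we obtain
\begin{equation}\label{eqChi}
\chi''=\varphi''-k-p^2\leqslant2+\chi'^2+e^{2\chi}z^{-2}.
\end{equation}

\noindent\textbf{Step 4}. Put $C_2=C_1+(C_1+1)L$. By \eqref{eqIntegrable}, we can fix $s_0\in[3L/4,L)$ such that
\begin{equation}\label{eqSmall}
\big(2+(C_1+1)^2\big)(L-s_0)+e^{2C_2}\int_{s_0}^Lz^{-2}\,ds<1 .
\end{equation}
Since $g_j\to g$ smoothly near $\gamma(s_0)$, \eqref{eqz} allows us to fix $j$ with $\gamma(s_0)\in\Omega_j$, $\chi(s_0)<C_1$, and $\chi'(s_0)<C_1$. Let $s_*\in(s_0,L)$ be the first time after $s_0$ at which $\gamma$ meets $\partial\Omega_j$.

We claim that $\chi'<C_1+1$ on $[s_0,s_*)$. If not, let $s_2$ be the first time with $\chi'=C_1+1$, and let $s_1\in(s_0,s_2)$ be the last earlier time with $\chi'=C_1$. On $[s_1,s_2]$ we have $\chi\leqslant C_2$ and $C_1\leqslant\chi'\leqslant C_1+1$. Integrating \eqref{eqChi} over this interval contradicts \eqref{eqSmall}, and the claim follows.

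Consequently, $\chi\leqslant C_2$ on $[s_0,s_*)$. But $z(s_*)>0$ and $\varphi\to+\infty$ as $s\to s_*$. This contradiction proves the proposition.
\end{proof}

\section{Convergence of the flow}\label{secFlow}

Let $M$ be closed, and suppose that $[g_0]$ contains an admissible metric of curvature $f$. We take this metric as $g_0$, so that $F(B[0])=\psi$ for the geometric data. Fix $\delta>0$ with $\psi\leqslant1-\delta$. For $g(t)=e^{2u(t)}g_0$, the flow \eqref{eqFlow} reads
\begin{equation}\label{eqFlowU}
u_t=-\log\frac{F(B[u])}{\psi e^{2u}}=-\frac1n\log\det B[u]+2u+\log\psi .
\end{equation}
This equation is strictly parabolic at admissible functions. So a smooth admissible solution exists on a maximal interval $[0,T)$. The constants below depend on $u(0)$ but not on $T$.

\begin{proposition}\label{propFlow}
We have $T=+\infty$, and $u(t)\to0$ exponentially fast in every $C^k$-norm.
\end{proposition}

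\begin{proof}
\noindent\textbf{Step 1}. We estimate $u$. At a positive spatial maximum, $B[u]\geqslant B[0]+(e^{2u}-1)g_0$. By \eqref{eqMinkowski} and $\psi^{-1}\geqslant1+\delta$,
\[
\frac{F(B[u])}{\psi e^{2u}}\geqslant1+\delta(1-e^{-2u}).
\]
At a negative spatial minimum, $B[0]\geqslant B[u]+(1-e^{2u})g_0$, and similarly
\[
\frac{F(B[u])}{\psi e^{2u}}\leqslant1-\delta(e^{-2u}-1).
\]
By \eqref{eqFlowU}, the norm $\|u(t)\|_{C^0}$ is non-increasing and
\begin{equation}\label{eqDecay}
\|u(t)\|_{C^0}\leqslant Ce^{-c_0t}
\end{equation}
for some $c_0>0$. By \eqref{eqGradient}, $|du|$ is bounded as well.

\noindent\textbf{Step 2}. We estimate $\zeta=u_t$. By \eqref{eqLinearization},
\[
\zeta_t=\tfrac1n\Lc\zeta+\big(2-\tfrac1n\Fc b_u\big)\zeta,\qquad\tfrac1n\Fc b_u\geqslant2e^\zeta .
\]
The bracket is non-positive where $\zeta\geqslant0$. So $\zeta$ is bounded from above by the maximum principle.

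Next, $\nabla^2u=-B+O(1)$ gives $\Lc u=-n+O(\Fc)$. Hence
\[
\big(\partial_t-\tfrac1n\Lc\big)(\zeta-3u)=-\zeta-3-\tfrac1n\Fc b_u\zeta+O(\Fc).
\]
Since $b_u\geqslant1/C$, the right hand side is positive where $\zeta$ is less than a fixed negative constant. Thus $\zeta-3u$, and with it $\zeta$, is bounded from below. By \eqref{eqFlowU}, $1/C\leqslant\det B\leqslant C$.

\noindent\textbf{Step 3}. We estimate $\sigma=-\Delta u$. Applying $-\Delta$ to \eqref{eqFlowU} and using Lemma \ref{lemLaplacian}, we get
\[
\sigma_t\leqslant\tfrac1n\Lc\sigma-\tfrac1n\Fc\big(\sigma^2/n-C\sigma\big)\quad\text{where }\sigma\geqslant1 .
\]
So $\sigma$ is bounded from above, and $g_0/C\leqslant B[u]\leqslant Cg_0$.

The equation \eqref{eqFlowU} is therefore uniformly parabolic, and its right hand side is convex in $\nabla^2u$. The parabolic Evans--Krylov theorem \cite[Chapter XIV]{Lie96} and Schauder estimates bound all derivatives of $u$ independently of $T$. Hence $T=+\infty$. Interpolating these bounds with \eqref{eqDecay} gives exponential decay in every $C^k$-norm.
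\end{proof}

\section{Proof of main results}\label{secProofs}

\subsection{Proof of Theorems \ref{thmUniformization}, \ref{thmPrescribed} and \ref{thmFlow}}

Let $f$ be as in Theorem \ref{thmPrescribed}, and let $\widetilde M$ be the universal cover of $M$. By Proposition \ref{propSchwarz}, a conformal class contains at most one complete admissible metric of curvature $f$. The same proposition gives the comparison statements (i) and (ii) of Theorem \ref{thmPrescribed}.

\noindent\textbf{Case 1}. Suppose that $\widetilde M$ is conformal to $\Sn$ or $\R^n$. A finite group of conformal transformations of $\Sn$ is conjugate to a subgroup of $O(n+1)$. A conformal transformation of $\R^n$ without fixed points is an isometry. So $[g_0]$ contains a complete metric $g$ of constant sectional curvature $1$ or $0$, respectively. Conversely, the existence of such a metric determines $\widetilde M$.

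For every $\lambda>0$, the metric $\lambda g$ is complete and admissible, and $K_{\lambda g}\geqslant0>f$. By Proposition \ref{propSchwarz}, any admissible $\widetilde g\in[g_0]$ with $K_{\widetilde g}\leqslant f$ would satisfy $\widetilde g\leqslant\lambda g$ for all $\lambda>0$. So there is no such metric, complete or not.

\noindent\textbf{Case 2}. Suppose that $D_{g_0}\not\equiv0$. If $M$ is closed, then $g_f$ exists by Proposition \ref{propClosed}. If $M$ is non-compact, it exists by Propositions \ref{propFinite} and \ref{propComplete}.

\noindent\textbf{Case 3}. Suppose that $D_{g_0}\equiv0$ and that $\widetilde M$ is conformal to neither $\Sn$ nor $\R^n$. By Kuiper's theorem \cite{Kui49}, $\widetilde M$ is non-compact. Propositions \ref{propFinite} and \ref{propComplete} give a complete solution on $\widetilde M$ for the lift of $f$. By uniqueness it is invariant under deck transformations, so it descends to a complete solution on $M$.

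These cases are exhaustive and do not depend on $f$. Taking $f\equiv-1$ and using Lemma \ref{lemSectional}, we obtain Theorem \ref{thmUniformization}. For general $f$ we obtain Theorem \ref{thmPrescribed}. Theorem \ref{thmFlow} is then Proposition \ref{propFlow}. \qed

\subsection{Proof of Corollary \ref{maincorollary}}

For Part (i), the metric $\Phi^*g_N$ is admissible and has curvature $-1$. By Case 1 above, $M$ is of hyperbolic type, and Proposition \ref{propSchwarz} gives $\Phi^*g_N\leqslant g_M$. If $\Phi$ is a covering map, then $\Phi^*g_N$ is complete, so it equals $g_M$.

Conversely, take $g_0=g_M$ and write $\Phi^*g_N=e^{2u}g_M$, with $u\leqslant0$. Suppose that $u(x)=0$. Then $du(x)=0$, so for $s\in[0,1]$ we have, near $x$,
\[
B[su]=(1-s)B[0]+sB[u]+O(u^2+|du|^2)>0 .
\]
Integrating the linearized equation in $s$, we see that $u$ solves a linear homogeneous elliptic equation near $x$. By the strong maximum principle, $u=0$ near $x$, and hence on $M$. So $\Phi$ is a local isometry from a complete manifold, and it is a covering map.

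Part (ii) follows from uniqueness. Part (iii) follows from \eqref{eqInvertible}, the implicit function theorem, and uniqueness. \qed

\begin{remark}
The results can be summarized as follows, with $f$ as in Theorem \ref{thmPrescribed}.
\begin{center}
\begin{tabular}{c|c|c|c}
\hline
universal cover & $\Sn$ & $\R^n$ & any other\\
\hline
complete model metric & $\sec\equiv1$ & $\sec\equiv0$ & $K\equiv-1$\\
\hline
complete solutions of $K_g=f$ & none & none & exactly one\\
\hline
\end{tabular}
\end{center}
We have not studied prescribed functions $f$ that are non-negative somewhere. For such $f$, the proof of Lemma \ref{lemTouch} no longer applies.
\end{remark}

\appendix
\section{Rays in conformally flat manifolds}\label{apdDeveloping}

The following lemma is a variant of the maximal ball construction of Kulkarni and Pinkall \cite{KP94}. We include a proof for completeness.

\begin{lemma}\label{lemRays}
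Let $M$ be simply connected, non-compact, locally conformally flat, and not conformal to $\R^n$. Then there are a developing map $\Phi:M\to\R^n\cup\{\infty\}$, a point $q\in\R^n$, and an open ball $V\subset\R^n$ with $q\notin\overline V$, such that the following holds. The map $\Phi$ has a continuous section over an open set containing $\overline V$ and all the open rays
\[
\{q+\tau(x-q):\tau>0\},\qquad x\in V,
\]
and the lift of each ray leaves every compact subset of $M$ at both ends.
\end{lemma}

\begin{proof}
Let $\Phi:M\to\Sn$ be a developing map, that is, a conformal immersion. Let $U\subset\Sn$ be an open round ball or the complement of a point, and let $s$ be a continuous section of $\Phi$ over $U$. We call $p\in\partial U$ \textit{ideal} if $s(x)$ leaves every compact set as $x\to p$.

If $p$ is not ideal, then $s$ extends across $p$. Indeed, suppose that $x_i\to p$ and $s(x_i)\to\widehat p$. The local inverse of $\Phi$ at $\widehat p$ is defined on a small ball about $p$. This ball meets $U$ in a connected set, on which the local inverse agrees with $s$. Consequently, if no point of $\partial U$ is ideal, then $s$ extends to a neighborhood of $\overline U$.

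Start with a local section $s$, and take the largest concentric ball $U$ to which it extends. There is no section over all of $\Sn$, since its image would be open and compact in $M$. So $U$ has an ideal point $p$. After a M\"obius transformation, $p=\infty$ and $U$ is either $\R^n$ or the half-space $H=\{x_n>0\}$. If $U=\R^n$, then $s$ is proper and open, hence onto, and $M$ is conformal to $\R^n$. So $U=H$.

Let $e_n=(0,\dots,0,1)$, and let $U'$ be the largest Euclidean ball about $e_n$ that carries a section $s'$ agreeing with $s$ near $e_n$. Then $s'=s$ on the convex set $U'\cap H$. If $U'=\R^n$, then $\infty$ is ideal for $s'$, since otherwise $s$ would also extend across $\infty$. Again $M$ would be conformal to $\R^n$. Hence $U'$ is a ball of finite radius, and it has an ideal point $q$. Since $s$ is continuous on $H$, we have $q\notin H$.

The sections $s$ and $s'$ together define a section over $H\cup U'$. Let $V$ be a ball about $e_n$ with $\overline V\subset H\cap U'$. For $x\in V$, the open ray from $q$ through $x$ lies in $U'$ up to $x$ and in $H$ from $x$ on. Its lift leaves every compact set at both ends, because $q$ and $\infty$ are ideal.
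\end{proof}

\end{document}
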